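# The positive energy theorem for the monopole compactification of Einstein–Maxwell theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein–Maxwell theory with a positive cosmological constant has a vacuum $\mathbb R^{1+n}\times S^2$ in which the sphere is supported by a magnetic monopole. For $3\le n\le5$ we determine when this vacuum minimizes energy. If the monopole number is one, all initial data with these asymptotics that satisfy the dominant energy condition have $E\ge|P|$, whatever their topology. We also characterize the case $E=0$. For every larger monopole number we construct data of negative energy. No spinors are used.

## 1. Introduction

We first describe the setting. Let $\gamma$ and $\omega$ be the metric and the area form of the unit sphere $S^2$. On $\mathbb R^n\times S^2$ put $g_0=\sum dx_i^2+\gamma$ and $r=|x|$. In suitable units, the metric $-dt^2+g_0$ and the Maxwell field $\omega$ solve the Einstein–Maxwell equations with cosmological constant $\frac12$. We call this solution the *monopole vacuum*.

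A tensor is $O_l(r^{-s})$ if its derivatives of order $i$ in $x$ and order $i'$ along $S^2$ are $O(r^{-s-i})$ whenever $i+i'\le l$.

**Definition 1.** An *initial data set* $(M,g,k,B,\mathcal E)$ consists of a connected oriented Riemannian manifold $(M,g)$ of dimension $n+2$ without boundary, a symmetric $(0,2)$-tensor $k$, a closed $2$-form $B$, and a vector field $\mathcal E$, all smooth. With $|B|^2=\sum_{i<j}B_{ij}^2$ in an orthonormal frame, let
$$\mu=\tfrac12\big(R_g-|k|^2+(\operatorname{tr}k)^2\big),\qquad J=\operatorname{div}\big(k-(\operatorname{tr}k)g\big),$$
$$\mu_{\rm m}=\mu-\tfrac12\big(1+|B|^2+|\mathcal E|^2\big),\qquad J_{\rm m}=J-B(\cdot,\mathcal E).$$
The *dominant energy condition* is the inequality $\mu_{\rm m}\ge|J_{\rm m}|$ for the remaining matter.

The data are *asymptotic to the monopole vacuum* if $\mu_{\rm m}$ is integrable and the complement of a compact set is identified with $\{r>r_0\}\subset\mathbb R^n\times S^2$ so that, for some $\sigma$ with $\sigma\ge2$ and $\sigma>n/2$,
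$$h:=g-g_0=h'+h'',\qquad h'=\sum h'_{ij}(x)\,dx_idx_j=O_2(r^{1-\sigma}),\qquad h''=O_2(r^{-\sigma}),$$
$$k=O_1(r^{-\sigma}),\qquad B=\omega+dA,\qquad A=O(r^{1-\sigma}),\qquad dA,\ \mathcal E=O(r^{-\sigma}).$$

For $n=3$ this is the usual $1/r$ decay on the Euclidean factor. The faster decay of $h''$ reflects the fact that the size and shape of the sphere are massive modes. With $c_n=4\pi(n-1)|S^{n-1}|$, the energy and momentum are
$$E=\frac1{2c_n}\lim_{\rho\to\infty}\int_{r=\rho}(\operatorname{div}_0h-d\operatorname{tr}_0h)(\partial_r),\qquad P_i=\frac1{c_n}\lim_{\rho\to\infty}\int_{r=\rho}\big(k-(\operatorname{tr}_0k)g_0\big)(\partial_i,\partial_r).$$
The subscript $0$ and the area element refer to $g_0$.

**Definition 2.** The data have *monopole number* $N$ if $\frac N{4\pi}[B]$ is an integral class. They satisfy the *flux condition* if $\int_{S^2}F^*B\in4\pi\mathbb Z$ for every smooth map $F:S^2\to M$.

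The first condition says that $B$ is proportional to the curvature of a circle bundle with Chern number $N$ on the spheres $\{x\}\times S^2$. The flux condition holds on every $M$ when $N=1$. It also holds for every $N$ when $M$ is diffeomorphic to $\mathbb R^n\times S^2$.

We prove the following two theorems.

**Theorem 3 (Positive energy theorem).** *Let $3\le n\le5$. Let $(M,g,k,B,\mathcal E)$ be asymptotic to the monopole vacuum and satisfy the dominant energy condition and the flux condition. Then $E\ge|P|$. If $E=0$ and*
$$\operatorname{tr}_gk=O(r^{-\beta})\quad\text{for some }\beta>2,\tag{1}$$
*then the data are those induced on an entire spacelike graph in the monopole vacuum.*

**Theorem 4.** *Let $3\le n\le5$ and $N\ge2$. There is an initial data set with monopole number $N$, asymptotic to the monopole vacuum, that satisfies the dominant energy condition and has $k=0$, $\mathcal E=0$ and $E<0$.*

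Thus energy is non-negative for all topologies if and only if $N=1$. Condition (1) is automatic when $n>3$. The examples in Theorem 4 contain neutral matter at rest. We do not treat the case $E=|P|\neq0$ or stability under the evolution.

For $n=3$ the monopole vacuum is the compactification of S. Randjbar-Daemi, A. Salam, and J. Strathdee [18], who showed that it is linearly stable. It has become a standard model for flux compactifications. Linear stability does not imply positivity of energy, as E. Witten [23] showed for the Kaluza–Klein vacuum.

X. Dai [10] proved a positive energy theorem for spin data whose internal space carries a parallel spinor. Time-symmetric data with a flat internal space were treated without a spin assumption in [8]. Neither result applies to $S^2$. Spinorial arguments for supersymmetric flux vacua are given in [14]. The vacuum with $N=1$ has a supersymmetric relative [19], which suggests such an argument on suitable spin$^c$ manifolds. To our knowledge, no positive energy theorem had been proved for the monopole vacuum, even for time-symmetric data on $\mathbb R^n\times S^2$.

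In the opposite direction, J. Blanco-Pillado, D. Schwartz-Perlov, and A. Vilenkin [2] gave a semiclassical analysis of the decay of these vacua through magnetically charged branes; see also [7]. Theorem 4 provides smooth data of negative energy without magnetic sources, down to $N=2$.

The proof of Theorem 3 uses the Jang equation with the capillarity term of R. Schoen and S.-T. Yau [21]. Their conformal reduction to the Riemannian positive energy theorem is not available here, because a conformal factor changes the size of the sphere. Instead we close up the end, in the spirit of J. Lohkamp [17], and solve the equation on the resulting closed manifold with a prescribed mean slope. If $E<|P|$, the Jang metric satisfies $R>2|B|$ in a spectral sense. Slicing as in [20, 3, 24] then produces a sphere whose flux lies strictly between $0$ and $4\pi$.

As in the work of S. Brendle and Y. Wang [4], we keep the capillarity parameter positive and shield the region where the solution is large; cf. [16]. The case $E=0$ relies on M. Eichmair's analysis of limits of Jang graphs [12, 13].

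## 2. Periodic solutions of the regularized Jang equation

**Assumptions.** In Sections 2–5 the data are as in Theorem 3. We may assume that $\sigma\le n-1$. We extend $r$ to $M$ by a constant. The constants $C,c>0$ do not depend on the parameters $\rho$ and $\tau$ introduced below.

**Lemma 5.** *There is a function $z=O_2(r^{1-2\sigma})$ such that*
$$R_g-2|B|=\operatorname{div}_0(\operatorname{div}_0h-d\operatorname{tr}_0h)-2\langle dA,\omega\rangle_0+\Delta_\gamma z+O(r^{-2\sigma}).$$
*Moreover $J=\operatorname{div}_0(k-(\operatorname{tr}_0k)g_0)+O(r^{1-2\sigma})$, and the error in $J(\partial_i)$ is $O(r^{-2\sigma})$.*

*Proof.* The metric $g'=g_0+h'$ is a product. It satisfies $|\omega|_{g'}=1$, $\operatorname{Ric}_{g'}=\gamma+O(r^{-1-\sigma})$ and
$$R_{g'}=2+\operatorname{div}_0(\operatorname{div}_0h'-d\operatorname{tr}_0h')+O(r^{-2\sigma}).$$
Expanding about $g'$ gives
$$R_g=R_{g'}+\operatorname{div}_{g'}\operatorname{div}_{g'}h''-\Delta_{g'}\operatorname{tr}_{g'}h''-\operatorname{tr}_\gamma h''+O(r^{-2\sigma}),$$
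$$2|B|=2+2\langle dA,\omega\rangle_0-\operatorname{tr}_\gamma h''+O(r^{-2\sigma}).$$
The terms $\operatorname{tr}_\gamma h''$ cancel in the difference. Now replace $g'$ by $g_0$ in the differential operators. Each resulting error contains a product of $h'$ and $h''$ with at least one $x$-derivative, and so is $O(r^{-2\sigma})$. The only exception is $\Delta_\gamma z$ with $z=\operatorname{tr}_0h''-\operatorname{tr}_{g'}h''$. The same count gives the assertion about $J$. ∎

The terms $\langle dA,\omega\rangle_0$ and $\Delta_\gamma z$ integrate to zero over each sphere $\{x\}\times S^2$. We also have
$$R_g-2|B|=2\mu_{\rm m}+O(r^{-2\sigma}),\qquad J(\partial_i)=J_{\rm m}(\partial_i)+O(r^{-2\sigma}),\tag{2}$$
and these functions are integrable. Hence the limits that define $E$ and $P$ exist.

Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_\rho=\chi(r/\rho)$. For large $\rho$, replace the data on the end by
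$$g_\rho=g_0+\chi_\rho h,\qquad k_\rho=\chi_\rho k,\qquad B_\rho=\omega+d(\chi_\rho A).$$
These satisfy the decay conditions uniformly in $\rho$. Cut off the end along the cube $\max|x_i|=10\rho$ and identify opposite faces. This gives a closed oriented manifold $M_\rho$.

Let $O_\rho=\{r\ge\rho\}\subset M_\rho$, and let $\mu_\rho,J_\rho$ be computed from $(g_\rho,k_\rho)$. The errors caused by the cut-off are
$$\mathfrak e=\tfrac12\big(R_{g_\rho}-2|B_\rho|_{g_\rho}\big)-\tfrac12\chi_\rho\big(R_g-2|B|_g\big),\qquad\mathfrak j=J_\rho-\chi_\rho J.$$
They are supported in $\{\rho\le r\le2\rho\}$.

**Proposition 6.** *We have $|\mathfrak e|+|\mathfrak j|\le C\rho^{-1-\sigma}$, and for each $v\in\mathbb R^n$,*
$$\lim_{\rho\to\infty}\int(\mathfrak e-\mathfrak j(v))\,dv_{g_0}=-c_n(E-v\cdot P).\tag{3}$$
*Let $w$ be a tangent vector with $|w|_{g_\rho}<1$, and define $\bar g$ by $\bar g^{-1}=g_\rho^{-1}-w\otimes w$. On $\{r\le\rho\}$,*
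$$2\big(\mu-J(w)-|B|_{\bar g}\big)=(1-|B|_{\bar g})^2+|\mathcal E^\flat-\iota_wB|_g^2+2\big(\mu_{\rm m}-J_{\rm m}(w)\big).\tag{4}$$
*On $O_\rho$, if $|w|_{g_\rho}$ is bounded away from $1$ and $\rho$ is large,*
$$\mu_\rho-J_\rho(w)-|B_\rho|_{\bar g}\ge\mathfrak e-\mathfrak j(w)-C\rho^{-2\sigma}.\tag{5}$$

*Proof.* Apply Lemma 5 to both sets of data. The commutators of $\chi_\rho$ with the linear terms are $O(\rho^{-1-\sigma})$; here $\langle d\chi_\rho\wedge A,\omega\rangle_0=0$. The remaining terms are $O(\rho^{1-2\sigma})$, and $1-2\sigma\le-1-\sigma$. This gives the pointwise bound. The divergence theorem on $\{\rho\le r\le2\rho\}$ and the integrability of the functions in (2) give (3).

Identity (4) follows from $|B|_{\bar g}^2=|B|^2-|\iota_wB|^2$ by completing squares; cf. [11] for a related use of the Jang metric.

By (2), up to terms that are $O(\rho^{-2\sigma})$, the left side of (5) equals
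$$\mathfrak e-\mathfrak j(w)+\chi_\rho\big(\mu_{\rm m}-J_{\rm m}(w)\big)-\chi_\rho B_\rho(w,\mathcal E)+\big(|B_\rho|_{g_\rho}-|B_\rho|_{\bar g}\big).$$
The matter term is non-negative, since $|w|_g\le1$ for large $\rho$. The last term is at least $\frac13|\iota_wB_\rho|^2$. It absorbs the preceding term at a cost of $C|\mathcal E|^2\le C\rho^{-2\sigma}$. ∎

Fix $a\in\mathbb R^n$, and put $W_0=\sqrt{1+|a|^2}$ and $v=a/W_0$. Constants may now depend on $a$. Let $\zeta$ be a fixed cut-off function that vanishes for $r\le r_0+1$ and equals $1$ for $r\ge r_0+2$. Then $\alpha=d(\zeta\,a\cdot x)$ is a closed $1$-form on $M_\rho$.

Given $u\in C^\infty(M_\rho)$, let $f$ be a local primitive of $\alpha+du$. Using the metric $g_\rho$, define
$$W=\sqrt{1+|df|^2},\qquad w=\frac{\nabla f}W,\qquad\bar g=g_\rho+df^2,\qquad\mathrm{II}=\frac{\nabla^2f}W,\qquad H=\operatorname{tr}_{\bar g}\mathrm{II}=\operatorname{div}w.$$
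Then $\bar g^{-1}=g_\rho^{-1}-w\otimes w$. For $0<\tau\le\rho^{-2}$ we study the equation
$$\mathcal J(u):=H-\operatorname{tr}_{\bar g}k_\rho=\kappa u,\qquad\kappa:=\tau+\rho^{-2}(1-\chi_{2\rho}).\tag{6}$$

We let $\beta=\sigma$, with one exception. If $a=0$, $\sigma=2$ and (1) holds, we choose $\beta\in(2,3)$ for which (1) holds. In all cases $\sigma\le\beta<n$. Put $\varrho=\sqrt{|x|^2+(a\cdot x)^2}$, so that $r\le\varrho\le W_0r$.

**Proposition 7** (Cf. [21, p. 248] and [13, Proposition 4] when $a=0$)**.** *There is $\Lambda$ such that, for large $\rho$, every solution of (6) satisfies $|u|\le C\rho^{2-\beta}$ on $\{r\ge\rho/4\}$. If $\beta>2$, then $|u|\le Cr^{2-\beta}$ on $\{r\ge\Lambda\}$.*

*Proof.* Consider $f=a\cdot x+b(\varrho)$ with $s:=-b'>0$, first in the metric $g_0$. Then $WH=-s'A_1-sA_2$, where
$$A_1=\frac{|d\varrho|^2+|\alpha\wedge d\varrho|^2}{W^2},\qquad A_2=\bar g^{ij}\partial_i\partial_j\varrho.$$
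Here $W^2$ is comparable to $1+s^2$, so $(1+s^2)A_1\le C$. The Hessian of $\varrho$ on $\mathbb R^n$ is non-negative of rank $n-1\ge2$, and $\bar g^{-1}$ dominates the projection onto a hyperplane. Hence $\varrho A_2\ge c$. As $s\to0$, we have $A_1\to1$ and $\varrho A_2\to n-1$.

Since $\beta<n$, there is therefore a smooth function $\theta:[0,1]\to(0,\beta-1]$, equal to $\beta-1$ near $0$, such that
$$\theta(t)(1+s^2)A_1-\varrho A_2\le-c\qquad\text{when }s=t/\sqrt{1-t^2}.$$
Let $t(\varrho)$ solve $-\varrho t'=\theta(t)t$ with $t(\Lambda)=1$, and define $s$ by this formula. Then
$$(\Lambda/\varrho)^{\beta-1}\le t\le C(\Lambda/\varrho)^{\beta-1},\qquad-\varrho s'=\theta s(1+s^2),$$
and so $H\le-ct/\varrho$. As $\varrho\searrow\Lambda$, the function $s$ tends to infinity and is integrable.

Passing from $g_0$ to $g_\rho$ changes $(1+s^2)A_1$ and $\varrho A_2$ by $O(r^{1-\sigma})$. The Christoffel symbols and $\operatorname{tr}_{\bar g}k_\rho$ contribute $O(r^{-\sigma})$ to $\mathcal J$. In the exceptional case they contribute $O(r^{-\beta}+r^{-\sigma}t)$. We can thus fix $\Lambda$, independently of $\rho$, so that $\mathcal J(b)<0$ on $\{\varrho>\Lambda\}$.

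Normalize $b$ by $b(\rho)=0$ and let $b_\rho=\chi_{4\rho}b(\varrho)+C_1\rho^{2-\beta}$. On $\{r\ge4\rho\}$ we have $|\mathcal J(b_\rho)|\le C\rho^{-\beta}$ and $\kappa\ge\rho^{-2}$. So for large $C_1$ we have $b_\rho>0$ and $\mathcal J(b_\rho)<\kappa b_\rho$ throughout $\{\varrho>\Lambda\}\subset M_\rho$.

The maximum of $u-b_\rho$ over $\{\varrho\ge\Lambda\}$ is not attained at $\varrho=\Lambda$, where $b'=-\infty$. At an interior maximum, $\kappa u=\mathcal J(u)\le\mathcal J(b_\rho)<\kappa b_\rho$. Hence $u\le b_\rho$. Replacing $(u,a,k)$ by $(-u,-a,-k)$ gives $u\ge-b_\rho$, and both assertions follow. ∎

**Proposition 8.** *For large $\rho$, equation (6) has a smooth solution with $\tau|u|\le C$. It satisfies $W\le C$ on $\{r\ge\rho/2\}$ and*
$$\int_{O_\rho}|du|^2\,dv_{g_\rho}\le C\rho^{n+2-2\sigma}.\tag{7}$$
*If $\beta>2$, then $W\le C$ on $\{r\ge r_1\}$ for some $r_1$ independent of $\rho$ and $\tau$.*

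*Proof.* The bound $\tau|u|\le C$ follows by evaluating (6) at the extrema of $u$.

For the gradient we use N. Korevaar's method [15]. Write $k$ for $k_\rho$ and let $\ell=\log W$. The Jacobi equation for vertical translations of the graph of $f$ reads
$$\Delta_{\bar g}\ell-|d\ell|_{\bar g}^2=|\mathrm{II}|_{\bar g}^2+\operatorname{Ric}(w,w)+w(H).\tag{8}$$
Since $\nabla_ww$ equals the $\bar g$-gradient $\bar\nabla\ell$, equation (6) gives
$$w(H)=w(\kappa u)+\operatorname{tr}_{\bar g}\nabla_wk-2k(w,\bar\nabla\ell).\tag{9}$$
For any $1$-form $\xi$ we have
$$\operatorname{div}_{\bar g}\xi=\operatorname{tr}_{\bar g}\nabla\xi-H\xi(w).\tag{10}$$
Note also that $w(u)\ge-|\alpha|$.

Suppose that $4\Lambda\le L\le\rho$ and that $|u|\le L/2$ on $\{r\ge L/4\}$. Since $\sigma\ge2$, on this set we have
$$\operatorname{Ric}\ge-CL^{-2},\qquad|H|+|k|+|\nabla\alpha|\le CL^{-1},\qquad|\nabla k|\le CL^{-2},\qquad w(\kappa u)\ge-CL^{-2}.$$
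Let $\varphi=u/L+1-2\chi_{L/4}$. Then $\varphi<0$ at $r=L/4$, $\varphi\ge\frac12$ for $r\ge L/2$, and $\varphi\le\frac32$. Using (10) and $\Delta_{\bar g}f=H/W$, we find
$$|\Delta_{\bar g}\varphi|\le CL^{-2},\qquad1-C/W\le L^2|d\varphi|_{\bar g}^2\le C.$$
For a constant $K\ge1$, consider the maximum of $(e^{K\varphi}-1)W$ over $\{r\ge L/4\}$. It is positive and interior. There, (8) and (9) give
$$K^2|d\varphi|_{\bar g}^2\le C(K+1)L^{-2}.$$
For large $K$ this bounds $W$ at the maximum point, and hence on $\{r\ge L/2\}$. By Proposition 7 we may take $L=\rho$. If $\beta>2$, we may take $L$ fixed.

The same computation with $L=1$ and $\varphi=u-\min u+1$ bounds $W$ on all of $M_\rho$ in terms of $\rho$ and $\tau$. This bound and the bound on $\tau|u|$ are uniform when $(\alpha,k)$ is replaced by $(t\alpha,tk)$ with $t\in[0,1]$. The linearized equation is invertible because $\kappa>0$. Existence follows by the method of continuity from the solution $u=0$ at $t=0$.

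Finally, let $w_\alpha=\alpha^\sharp/\sqrt{1+|\alpha|^2}$. On $\{r\ge\rho/2\}$ we have
$$\operatorname{div}(w-w_\alpha)=O(\rho^{-\sigma}),\qquad|w-w_\alpha|\le|du|,\qquad(w-w_\alpha)(u)\ge c|du|^2,$$
the last because $W\le C$. Multiply the first relation by $(1-\chi_{\rho/2})^2u$ and integrate by parts. Since $|u|\le C\rho^{2-\sigma}$ there, we obtain (7). ∎

## 3. The spectral structure of $(M_\rho,\bar g)$

Let $u$ be the solution from Proposition 8, and put $\lambda=\sqrt{1+u^2}$. We write $\|B\|\le|B|$ for the comass of a $2$-form, that is, its largest value on an orthonormal pair. Unless indicated otherwise, norms and integrals now refer to $\bar g$.

Let $\bar\phi$ be the $g_0$-mean of a function $\phi$ over $O_\rho$. On $O_\rho$ the metrics $\bar g$ and $g_0$ are uniformly equivalent. Scaling the Poincaré inequality on the Euclidean factor gives
$$\int_{O_\rho}(\phi-\bar\phi)^2\le C\rho^2\int_{O_\rho}|d\phi|^2.\tag{11}$$

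Put $X=d\ell-k_\rho(w,\cdot)$. On $\{r\le\rho\}$ define
$$D=\tfrac14|X|^2+|\mathrm{II}-k|^2+2\big(\mu-J(w)-\|B\|\big).$$
By (4), $D\ge0$. For a constant $C_*$, define
$$Q(\phi)=\int_{M_\rho}4|d\phi|^2+\big(R_{\bar g}-2\|B_\rho\|+C_*\tau\lambda\big)\phi^2.$$

**Proposition 9.** *There is $C_*$, independent of $\rho$ and $\tau$, such that $|d\lambda|\le C_*/2$, such that $\lambda\le C_*$ on $O_\rho$, and such that for all $\phi\in C^1(M_\rho)$,*
$$Q(\phi)\ge\frac12\int_{M_\rho}|d\phi|^2+\int_{r\le\rho}D\phi^2-\big(2c_nW_0(E-v\cdot P)+o(1)\big)\bar\phi^2.\tag{12}$$
*Here $o(1)\to0$ as $\rho\to\infty$, uniformly in $\tau$ and $\phi$.*

*Proof.* The bounds on $\lambda$ follow from $|df|_{\bar g}\le1$ and Proposition 7.

Put $\Theta=\kappa u$. The Gauss equation gives $R_{\bar g}=R_{g_\rho}-2\operatorname{Ric}(w,w)+H^2-|\mathrm{II}|^2$. Combining it with (8), (9), and (10) for $\xi=k_\rho(w,\cdot)$, we obtain the Schoen–Yau identity [21, (2.25)] with a source term:
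$$R_{\bar g}+2\operatorname{div}_{\bar g}X-2|X|^2=|\mathrm{II}-k_\rho|^2+2\big(\mu_\rho-J_\rho(w)\big)+2w(\Theta)+\Theta^2+2\Theta\operatorname{tr}_{g_\rho}k_\rho.\tag{13}$$

Write $\Theta=\tau u+\Theta_1$. The function $\Theta_1$ is $O(\rho^{-\sigma})$ and is supported in $\{r\ge2\rho\}$. There $k_\rho=0$, $|w|_{\bar g}\le C$, and $\operatorname{div}_{\bar g}w=\Theta+X(w)$. Therefore
$$2w(\Theta_1)+\Theta^2\ge2\operatorname{div}_{\bar g}(\Theta_1w)-\tfrac14|X|^2-C\Theta_1^2.$$
The other terms containing $\Theta$ satisfy
$$2\tau w(u)+2\Theta\operatorname{tr}_{g_\rho}k_\rho\ge-C\tau\lambda.$$
Multiply (13) by $\phi^2$ and integrate by parts. We use the estimates
$$4|\phi||X||d\phi|\le\tfrac32|X|^2\phi^2+\tfrac83|d\phi|^2,\qquad4|\Theta_1\phi\,w(\phi)|\le\tfrac13|d\phi|^2+C\Theta_1^2\phi^2.$$
Together with (5), they give, for large $C_*$,
$$Q(\phi)\ge\int|d\phi|^2+\int_{r\le\rho}D\phi^2+\int_{O_\rho}G\phi^2,\qquad G:=2(\mathfrak e-\mathfrak j(w))-C\rho^{-2\sigma}.$$

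We have $|G|\le C\rho^{-1-\sigma}$. On $O_\rho$, both $w-v$ and $dv_{\bar g}/dv_{g_0}-W_0$ are $O(|du|+\rho^{1-\sigma})$. Hence (3) and (7) show that
$$\int_{O_\rho}G=-2c_nW_0(E-v\cdot P)+o(1)+O(\rho^{n-2\sigma}).$$
By (11),
$$\Big|\int_{O_\rho}G(\phi^2-\bar\phi^2)\Big|\le C\rho^{n/2-\sigma}|\bar\phi|\Big(\int|d\phi|^2\Big)^{1/2}+C\rho^{1-\sigma}\int|d\phi|^2.$$
Since $\sigma>n/2$, the estimate (12) follows. ∎

The next proposition is where the flux condition enters. Its constant $\tau_0$ does not depend on the metric $\hat g$.

**Proposition 10.** *Fix a large $\rho$ and constants $\varepsilon,C_*>0$. There is $\tau_0>0$ with the following property. Let $\hat g\ge\frac12g_\rho$ be a metric on $M_\rho$, and let $\hat B$ be a closed $2$-form cohomologous to $B_\rho$. Let $\lambda\ge1$ be a smooth function with $|d\lambda|_{\hat g}\le C_*$ and with $\lambda\le C_*$ on $O_\rho$. If $0<\tau\le\tau_0$, then the inequality*
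$$\int_{M_\rho}4|d\phi|^2+\big(R_{\hat g}-2\|\hat B\|+C_*\tau\lambda\big)\phi^2\ge\varepsilon\int_{O_\rho}\phi^2,\tag{14}$$
*with all quantities computed in $\hat g$, fails for some smooth $\phi$.*

*Proof.* We first check that $(M_\rho,\hat B)$ satisfies the flux condition. The pieces $\{r\le\rho\}$ and $O_\rho$ meet along the simply connected manifold $S^{n-1}\times S^2$. So the universal cover of $M_\rho$ is assembled from universal covers of the two pieces. By the Mayer–Vietoris sequence and the Hurewicz theorem, its second homology is generated by spheres that lie in one piece. On the first piece $B_\rho=B$, and on the second $B_\rho$ is cohomologous to $\omega$. This proves the claim.

Suppose that (14) holds for all $\phi$. Choose a smooth function $b$ with $\|\hat B\|\le b\le\|\hat B\|+\tau$. The operator
$$-4\Delta+R_{\hat g}-2b+(C_*+2)\tau\lambda-\varepsilon(1-\chi_\rho)$$
is non-negative. Let $e^{\psi/2}$ be its first eigenfunction. Then
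$$S:=R_{\hat g}-2\Delta\psi-|d\psi|^2\ge2\|\hat B\|-(C_*+2)\tau\lambda+\varepsilon(1-\chi_\rho).\tag{15}$$

Pass to the cyclic cover of $M_\rho$ that unwraps $x_1$. It is a chain of copies of the cube, and the $j$-th copy is centered at $x_1=20\rho j$. On that copy put
$$s_0=(1-\chi_\rho)x_1+20\rho j\,\chi_\rho-10\rho,\qquad s=s_0+\operatorname{sign}(s_0)\chi_\rho\lambda,$$
where $\chi_\rho$ and $\lambda$ are pulled back from $M_\rho$. We have $|s_0|\ge8\rho$ on the support of $\chi_\rho$. Hence $s$ is smooth and proper, and it has the following properties:

- its zero set is $T=\{x_1=10\rho\}\cong T^{n-1}\times S^2$;
- $\chi_\rho=0$ on $\{|s|\le1\}$;
- $\lambda\le|s|+C_*$;
- $|ds|\le C_2/2$, where $C_2$ depends only on $\rho$ and $C_*$.

Fix an even smooth function $p:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $p(0)=1$. The solution of
$$\eta'=\frac{\eta^2+\varepsilon p}{4C_2},\qquad\eta(0)=0,$$
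is odd and increasing, and it blows up at the ends of a bounded interval $(-L,L)$. On this interval $\eta^2+\varepsilon p\ge2c_0$ for some $c_0>0$. After multiplying $s$ by a constant in $[1,2]$, we may assume that $\pm L$ are regular values of $s$.

Put $\Phi=-\eta(s)$. On $\{|s|<L\}$, (15) gives
$$S+\Phi^2-2|d\Phi|\ge2\|\hat B\|+c_0-(C_*+2)\tau(L+C_*).$$
We choose $\tau_0$ so that the right side exceeds $2\|\hat B\|$.

Let $\alpha_i=d(\zeta x_i)$. These closed forms have periods in $20\rho\mathbb Z$, and
$$\int_T\alpha_2\wedge\dots\wedge\alpha_n\wedge\hat B\ne0.$$
In particular, the component of $\{|s|\le L\}$ that contains $T$ has boundary on both sides of $T$. Since $n+2\le7$, Lemma 15 gives a closed hypersurface homologous to $T$. One of its components $\Sigma_1$ has $\int_{\Sigma_1}\alpha_2\wedge\dots\wedge\alpha_n\wedge\hat B\neq0$, and it carries a function $\psi_1$ with
$$R_{\Sigma_1}-2\Delta\psi_1-|d\psi_1|^2>2\|\hat B\|.$$

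In $\Sigma_1$, minimize the area weighted by $e^{\psi_1}$ in the homology class dual to $\alpha_2/(20\rho)$. The minimizer is smooth and oriented. Choose a component on which $\alpha_3\wedge\dots\wedge\alpha_n\wedge\hat B$ has non-zero integral. By Lemma 15 with $\Phi=0$, it inherits the last inequality.

After $n-1$ such steps we reach a closed connected oriented surface $\Gamma$ with $\int_\Gamma\hat B\ne0$. Integrating the inequality over $\Gamma$ gives
$$\int_\Gamma R_\Gamma>2\int_\Gamma\|\hat B\|\ge2\Big|\int_\Gamma\hat B\Big|>0.$$
By the Gauss–Bonnet theorem, $\Gamma$ is a sphere and $0<|\int_\Gamma\hat B|<4\pi$. This contradicts the flux condition. ∎

## 4. Proof that $E\ge|P|$

**Proposition 11.** *Under the assumptions of the first part of Theorem 3, $E\ge|P|$.*

*Proof.* Suppose that $E<|P|$. Choose $v$ with $|v|<1$ and $E-v\cdot P<0$, and let $a=v/\sqrt{1-|v|^2}$. Fix $\rho$ so large that (12) gives
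$$Q(\phi)\ge\frac12\int|d\phi|^2+c\,\bar\phi^2$$
for all $\tau\le\rho^{-2}$. By (11), there is $\varepsilon>0$, independent of $\tau$, such that $Q(\phi)\ge\varepsilon\int_{O_\rho}\phi^2$ for all $\phi$. For small $\tau$ this contradicts Proposition 10 with $\hat g=\bar g$ and $\hat B=B_\rho$. ∎

## 5. Rigidity: The case $E=0$

**Assumptions.** In this section $E=0$ and (1) holds. Then $P=0$. We take $a=0$, so that $f=u$ and $\beta>2$.

Let $\rho_i\to\infty$. Choose $\tau_i\le\rho_i^{-2}$ below the threshold of Proposition 10 for $\rho=\rho_i$ and $\varepsilon=\rho_i^{-n-1}$. Let $f_i,\bar g_i,D_i,Q_i$ be the corresponding objects, and put
$$\|\phi\|_i^2=\bar\phi^2+\int_{M_{\rho_i}}|d\phi|^2.$$
By (11), $\rho_i^{-n-1}\int_{O_{\rho_i}}\phi^2\le C\rho_i^{-1}\|\phi\|_i^2$. Thus Proposition 10 implies the following statement.

$(\dagger)$ *There is no $c>0$ such that $Q_i\ge c\|\cdot\|_i^2$ for all large $i$. The same is true after a change of $\bar g_i$ and $B$ on a fixed compact set, provided the new metric is at least $\frac12\bar g_i$ and $B$ changes by an exact form.*

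On each compact subset of $M$, the $f_i$ eventually solve $\mathcal J(f_i)=\tau_if_i$ with $\tau_i|f_i|\le C$. We use the following result, whose proof is local [12; 13, Propositions 6 and 7]. If $\dim M\le7$, a subsequence of the graphs of such functions converges smoothly, with multiplicity one, on compact subsets of $M\times\mathbb R$. The limit is a properly embedded hypersurface, and each of its components is a vertical cylinder or a graph.

By Propositions 7 and 8, one component is the graph of a function $f$ on a connected open set $\Omega\supset\{r>r_1\}$. We have $f_i\to f$ in $C^\infty_{\rm loc}(\Omega)$ and $\mathcal J(f)=0$. On the end, $df$ is bounded and $f\to0$. Interior $C^{1,\alpha}$ estimates on unit balls then show that $df\to0$ at infinity. From now on $\bar g,w,X,D$ refer to $f$.

**Proposition 12.** *We have $\Omega=M$, $\mathrm{II}=k$ and $\mathcal E^\flat=\iota_wB$. With respect to $\bar g$, the form $B$ is decomposable, coclosed and of unit norm, and $\operatorname{Ric}_{\bar g}$ is the orthogonal projection onto $(\ker B)^\perp$.*

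*Proof.* On $\{r\ge r_1\}$ the metrics $\bar g_i$ are uniformly equivalent to $g_0$. Apply Hardy's inequality along radial rays to $\chi_{\rho_i}(\phi-\bar\phi)$, and use (11) for the cut-off term. Then apply the Poincaré inequality on a compact connected subdomain of $\Omega$. For each compact $K\subset\Omega$ and all large $i$, this gives
$$\int_K(\phi-\bar\phi)^2\le C_K\int_{M_{\rho_i}}|d\phi|^2.\tag{16}$$

If $D>0$ on a closed ball $K$, then (16) gives $\bar\phi^2\le C\big(\int|d\phi|^2+\int_KD_i\phi^2\big)$. By (12), this contradicts $(\dagger)$. Hence $D=0$. In view of (4),
$$X=0,\qquad\mathrm{II}=k,\qquad\mathcal E^\flat=\iota_wB,\qquad\|B\|_{\bar g}=|B|_{\bar g}=1.$$
So $B$ is decomposable, and (13) gives $R_{\bar g}=2$.

The equation $X=0$ implies $|d\log W|_g\le|k|_g$. Thus $W$ and $f$ are bounded along every path in $\Omega$ of finite $g$-length. The graph of $f$ is closed in $M\times\mathbb R$, so $\Omega=M$.

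Let $\eta$ be a symmetric $(0,2)$-tensor and $\xi$ a $1$-form, both supported in a compact set $K$. Then
$$R_{\bar g+t\eta}-2|B+t\,d\xi|_{\bar g+t\eta}=tV+O(t^2),$$
where $V$ is supported in $K$ and
$$\int V=\int\langle B\circ B-\operatorname{Ric}_{\bar g},\eta\rangle-2\langle B,d\xi\rangle,\qquad(B\circ B)_{jl}=\bar g^{pq}B_{jp}B_{lq}.$$
Suppose that $\int V>0$. Let $\hat Q_i$ be the quadratic form obtained from $\bar g_i+t\eta$ and $B_{\rho_i}+t\,d\xi$. On $K$ we have $R_{\bar g_i}-2\|B\|_{\bar g_i}\to0$ and $\tau_i\lambda_i\to0$. So for fixed small $t>0$,
$$\hat Q_i(\phi)\ge Q_i(\phi)-Ct\int|d\phi|^2+\int_K\big(tV-Ct^2-o(1)\big)\phi^2.$$
By (16),
$$\int_KV\phi^2\ge\tfrac12\bar\phi^2\int V-C\int|d\phi|^2.$$
Together with (12), this gives $\hat Q_i\ge ct\|\cdot\|_i^2$ for small $t$ and large $i$, contrary to $(\dagger)$. Hence $\int V=0$ for all $\eta$ and $\xi$. That is, $\operatorname{Ric}_{\bar g}=B\circ B$ and $B$ is coclosed. ∎

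**Proposition 13.** *The data are induced on the graph $t=f$ in the monopole vacuum.*

*Proof.* We work in the complete metric $\bar g$. The decomposable unit forms $B$ and $*B$ are closed. Hence $\mathcal H=\ker B$ and $\mathcal V=\mathcal H^\perp$ are integrable, and their leaves are calibrated, hence minimal. Let $A_{\mathcal H}$ and $A_{\mathcal V}$ be the second fundamental forms of the leaves.

For two complementary orthogonal minimal foliations, Walczak's formula [22] states that the sum of the mixed sectional curvatures is $-|A_{\mathcal H}|^2-|A_{\mathcal V}|^2$. The trace of $\operatorname{Ric}_{\bar g}$ over $\mathcal V$ is $2$. So the sectional curvature of $\mathcal V$ is $1+\frac12(|A_{\mathcal H}|^2+|A_{\mathcal V}|^2)$. By the Gauss equation, the leaves of $\mathcal V$ have Gauss curvature $1+\frac12|A_{\mathcal H}|^2$.

These leaves are complete and oriented, so they are spheres of area at most $4\pi$. The area of a leaf equals its flux, which lies in $4\pi\mathbb Z$. Hence the area is $4\pi$ and $A_{\mathcal H}=0$.

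By Reeb stability, the leaves of $\mathcal V$ are the fibers of a bundle $M\to Y$. Since $A_{\mathcal H}=0$, this is a Riemannian submersion onto a complete $n$-manifold. For horizontal $e$, O'Neill's formula [1, 9.36] gives
$$\operatorname{Ric}_Y(e,e)=|\langle A_{\mathcal V},e\rangle|^2\ge0.$$
Every fiber has area $4\pi$, and $\bar g-g_0\to0$ at infinity. So the asymptotic volume ratio of $Y$ is at least one. By the Bishop–Gromov theorem, used in this way in [13, Section 5], $Y$ is Euclidean space. Thus $A_{\mathcal V}=0$, and $(M,\bar g,B)$ is isometric to $(\mathbb R^n\times S^2,g_0,\omega)$.

The graph $t=f$ in $-dt^2+\bar g$ has induced metric $\bar g-df^2=g$ and future unit normal $W\partial_t+w$. Its second fundamental form is $\mathrm{II}=k$, its magnetic field is $B$, and its electric field is $\iota_wB=\mathcal E^\flat$. ∎

This completes the proof of Theorem 3.

## 6. Negative energy: The case $N\ge2$

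Let $m_1=1/N$ and $m_2=1-m_1$. Fix distinct points $p_1,p_2\in\mathbb R^3$, and let $Y=\mathbb R^3\setminus\{p_1,p_2\}$ and $\varrho_i=|y-p_i|$. With the Euclidean Hodge star, put
$$U=\frac{m_1}{\varrho_1}+\frac{m_2}{\varrho_2},\qquad g_Y=U^2|dy|^2,\qquad B=-*dU,\qquad\psi=-\tfrac23\log\big(U\varrho_1^{m_1}\varrho_2^{m_2}\big).$$
The pair $(g_Y,B)$ is the two-center Majumdar–Papapetrou throat considered by D. Brill [5]. It has three asymptotically cylindrical ends, with fluxes $4\pi$, $4\pi m_1$ and $4\pi m_2$. Define
$$\mathcal S=R_{g_Y}-1-|B|^2-2\Delta_{g_Y}\psi-\tfrac32|d\psi|_{g_Y}^2.$$

**Lemma 14.** *Let $z_i=(y-p_i)/\varrho_i^2$. Then $U^2\mathcal S\ge\frac16m_1m_2|z_1-z_2|^2>0$.*

*Proof.* All norms below are Euclidean. We have $R_{g_Y}=2|B|_{g_Y}^2=2U^{-4}|\nabla U|^2$. Put $\varsigma^2=\sum m_i|z_i|^2$ and $\bar z=\sum m_iz_i$. Using $\Delta U=0$, $\nabla\log\varrho_i=z_i$ and $\Delta\log\varrho_i=|z_i|^2$, we compute
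$$3U^2\mathcal S=4\varsigma^2-2|\bar z|^2-3U^2+U^{-2}|\nabla U|^2.$$
Write $U=\varsigma\cos\theta_1$ and $|\bar z|=\varsigma\cos\theta_2$ with $\theta_1,\theta_2\in[0,\pi/2]$. Then
$$3U^2\mathcal S=\varsigma^2\big(3\sin^2\theta_1+2\sin^2\theta_2-1\big)+U^{-2}|\nabla U|^2.$$
If $\theta_1+\theta_2>\pi/2$, then $\sin\theta_1>\cos\theta_2$, and the right side is at least $\varsigma^2$.

Suppose that $\theta_1+\theta_2\le\pi/2$. Choose a unit vector $e$ with $\bar z=|\bar z|e$, and weight the two summands of $\mathbb R^3\oplus\mathbb R^3$ by $m_1$ and $m_2$. The vector $(e,e)$ makes the angle $\theta_1$ with $(|z_1|e,|z_2|e)$ and the angle $\theta_2$ with $(z_1,z_2)$. By the triangle inequality for angles,
$$|\nabla U|\ge\sum m_i|z_i|\langle z_i,e\rangle\ge\varsigma^2\cos(\theta_1+\theta_2).$$
Since $U\le\varsigma$, it follows that
$$3U^2\mathcal S\ge\varsigma^2\big(3\sin^2\theta_1+2\sin^2\theta_2-(\sin\theta_1+\sin\theta_2)^2\big)\ge\tfrac12\varsigma^2\sin^2\theta_2.$$
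Finally, $\varsigma^2\sin^2\theta_2=m_1m_2|z_1-z_2|^2$, and $z_1\neq z_2$ because inversion is injective. ∎

*Proof of Theorem 4.* We first make the three ends exactly cylindrical while keeping $\mathcal S>0$. The form $B$ is always cut off by cutting off a primitive of its difference from the limiting form.

Near $p_i$ let $s=-\log\varrho_i$. As $s\to\infty$, the triple $(g_Y,B,\psi)$ converges exponentially, with all derivatives, to
$$\big(m_i^2(ds^2+\gamma),\ m_i\omega,\ \text{const}-\tfrac23(1-m_i)s\big).$$
By Lemma 14, $\mathcal S$ has a positive limit. We may therefore interpolate to this model far out and retain $\mathcal S>0$.

On the remaining end let $s=\log|y|$. The triple differs from $(ds^2+\gamma,\omega,0)$ by $O(e^{-s})$, with all derivatives. Interpolate to this model on $T\le s\le T+1$. Then $\mathcal S>0$ for $s\le T$, $\mathcal S\ge-Ce^{-T}$ for $T\le s\le T+1$, and $\mathcal S=0$ beyond.

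Fix a large $s_1$ and a smooth function $p$ with $p=0$ for $s\le s_1$ and $p=1/s$ for $s\ge s_1+1$. Add $T^{-3}\int_{s_1}^sp$ to $\psi$. On $[s_1,s_1+1]$ this changes $\mathcal S$ by $O(T^{-3})$. For $s\ge s_1+1$ and large $T$, it increases $\mathcal S$ by at least $T^{-3}s^{-2}$. So for large $T$ we have $\mathcal S>0$ on all of $Y$, and $\psi$ is a strictly increasing function of $s$ on the exact cylinder.

On $Y\times S^{n-1}$ consider
$$g=g_Y+q^2g_{S^{n-1}},\qquad q=Le^{\psi/(n-1)},$$
with a constant $L>0$. Its scalar curvature is
$$R_g=R_{g_Y}-2\Delta\psi-\tfrac n{n-1}|d\psi|^2+(n-1)(n-2)q^{-2}.$$
Since $\frac n{n-1}\le\frac32$, we have $R_g-1-|B|^2\ge\mathcal S>0$.

On each exact end, $B=b\omega$ and
$$g=\frac{dq^2}{1-2\mathfrak m(q)q^{2-n}}+q^2g_{S^{n-1}}+b^2\gamma$$
for a function $\mathfrak m$, where $b\in\{1,m_1,m_2\}$. For any metric of this form,
$$R_g-1-|B|^2=2(n-1)q^{1-n}\mathfrak m'(q)+b^{-2}-1.\tag{17}$$

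On the end with $b=1$, choose $L$ so large that $|dq|_g>1$ at $s=T+2$. There $\mathfrak m<0$ and, by (17), $\mathfrak m'>0$. Continue $\mathfrak m$ from this point as a smooth non-decreasing function that eventually equals a constant $\mathfrak m_\infty<0$.

On each of the other two ends, $q\to0$ and $2\mathfrak m=q^{n-2}(1-c'q^2)$ for a constant $c'$. This function is positive and increasing for small $q$. In that range, multiply it by a non-decreasing cut-off function that vanishes near $q=0$. The end then closes smoothly with a copy of $D^n\times S^2$.

By (17), the resulting manifold $M$ satisfies $R_g\ge1+|B|^2$. This is the dominant energy condition for $k=0$ and $\mathcal E=0$. The only end of $M$ is the product of $S^2$ with a Schwarzschild end of mass $\mathfrak m_\infty$. Hence $E=\mathfrak m_\infty<0$.

The class $[B]$ is pulled back from $Y$ by a map that collapses the factors $S^{n-1}$ and $D^n$. On $Y$ its periods lie in $\frac{4\pi}N\mathbb Z$. So the monopole number is $N$. ∎

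## Appendix A

The following lemma is the weighted form of the Schoen–Yau slicing step [20], for Gromov's $\mu$-bubbles. Write $S(g,\psi)=R_g-2\Delta\psi-|d\psi|^2$.

**Lemma 15.** *Let $(Z,g)$ be a compact oriented manifold of dimension at most $7$, and let $\psi$ be smooth. Suppose that $\partial Z$ is the disjoint union of two non-empty closed hypersurfaces $\partial_\pm Z$. Let $\Phi$ be smooth in the interior of $Z$, with $\Phi\to\pm\infty$ at $\partial_\pm Z$. Then there is a closed hypersurface $\Sigma$ homologous to $\partial_+Z$, and a function $\psi_1$ on it, such that*
$$S(g|_\Sigma,\psi_1)\ge S(g,\psi)+\Phi^2-2|d\Phi|.$$
*Such a function also exists, with $\Phi=0$, on every closed two-sided hypersurface that is stable for the area weighted by $e^\psi$.*

*Proof.* Fix a neighborhood $\Omega_0$ of $\partial_+Z$ with smooth boundary, disjoint from $\partial_-Z$. Consider
$$\int_{\partial\Omega\setminus\partial Z}e^\psi-\int_Z(1_\Omega-1_{\Omega_0})\,\Phi\,e^\psi$$
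among sets $\Omega$ that agree with $\Omega_0$ near $\partial Z$. By [25, Proposition 2.1] and [9, Proposition 12], this functional has a minimizer whose interior boundary $\Sigma$ is smooth.

Let $\nu$ be the outer normal of $\Sigma$ and $A_\Sigma$ its second fundamental form. Then $H+\partial_\nu\psi=\Phi$. By stability, the first eigenfunction $e^l$ of the Jacobi operator on each component satisfies
$$\Delta_\Sigma l+|dl|^2+\langle d\psi,dl\rangle\le-|A_\Sigma|^2-\operatorname{Ric}(\nu,\nu)+\nabla^2\psi(\nu,\nu)-\partial_\nu\Phi.$$
Put $\psi_1=\psi+l$. The Gauss equation and the identity $\Delta_\Sigma\psi=\Delta\psi-\nabla^2\psi(\nu,\nu)-H\partial_\nu\psi$ give
$$S(g|_\Sigma,\psi_1)\ge S(g,\psi)+(H+\partial_\nu\psi)^2+|A_\Sigma|^2+|dl|^2+2\partial_\nu\Phi.$$
This proves the first assertion. The same computation with $\Phi=0$ proves the second. ∎

## References

1. A. L. Besse, *Einstein manifolds*, Springer, 1987.
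2. J. J. Blanco-Pillado, D. Schwartz-Perlov, and A. Vilenkin, *Quantum tunneling in flux compactifications*, arXiv:0904.3106.
3. H. Bray, S. Brendle, and A. Neves, *Rigidity of area-minimizing two-spheres in three-manifolds*, Comm. Anal. Geom. 18 (2010).
4. S. Brendle and Y. Wang, *On the spacetime positive energy theorem in arbitrary dimension*, arXiv:2604.18561.
5. D. Brill, *Splitting of an extremal Reissner–Nordström throat via quantum tunneling*, Phys. Rev. D 46 (1992).

<!-- -->

7. A. R. Brown and A. Dahlen, *Bubbles of nothing and the fastest decay in the landscape*, arXiv:1010.5240.
8. J. Chen, P. Liu, Y. Shi, and J. Zhu, *Incompressible hypersurface, positive scalar curvature and positive mass theorem*, arXiv:2112.14442.
9. O. Chodosh and C. Li, *Generalized soap bubbles and the topology of manifolds with positive scalar curvature*, Ann. of Math. 199 (2024).
10. X. Dai, *A note on positive energy theorem for spaces with asymptotic SUSY compactification*, arXiv:math-ph/0406006.
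11. M. Disconzi and M. Khuri, *On the Penrose inequality for charged black holes*, Classical Quantum Gravity 29 (2012).
12. M. Eichmair, *The Plateau problem for marginally outer trapped surfaces*, J. Differential Geom. 83 (2009).
13. M. Eichmair, *The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight*, Comm. Math. Phys. 319 (2013).
14. S. Giri, L. Martucci, and A. Tomasiello, *On the stability of string theory vacua*, arXiv:2112.10795.
15. N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45, Part 2 (1986).
16. M. Lesourd, R. Unger, and S.-T. Yau, *The positive mass theorem with arbitrary ends*, J. Differential Geom. 128 (2024).
17. J. Lohkamp, *Scalar curvature and hammocks*, Math. Ann. 313 (1999).
18. S. Randjbar-Daemi, A. Salam, and J. Strathdee, *Spontaneous compactification in six-dimensional Einstein–Maxwell theory*, Nuclear Phys. B 214 (1983).
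19. A. Salam and E. Sezgin, *Chiral compactification on Minkowski $\times S^2$ of $N=2$ Einstein–Maxwell supergravity in six dimensions*, Phys. Lett. B 147 (1984).
20. R. Schoen and S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979).
21. R. Schoen and S.-T. Yau, *Proof of the positive mass theorem. II*, Comm. Math. Phys. 79 (1981).
22. P. Walczak, *An integral formula for a Riemannian manifold with two orthogonal complementary distributions*, Colloq. Math. 58 (1990).
23. E. Witten, *Instability of the Kaluza–Klein vacuum*, Nuclear Phys. B 195 (1982).
24. J. Zhu, *Rigidity of area-minimizing 2-spheres in $n$-manifolds with positive scalar curvature*, Proc. Amer. Math. Soc. 148 (2020).
25. J. Zhu, *Width estimate and doubly warped product*, Trans. Amer. Math. Soc. 374 (2021).
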